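\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\bL{{\bf L}}
\def\bl{{\bf l}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bu{{\bf u}}
\def\bs{{\bf 0}}
\def\card{{\rm card}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{A short proof of Levin's theorem on bounded remainder sets for digital Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ has bounded remainder for a sequence in the unit cube if it contains $N\,{\rm vol}(S)+O(1)$ of the first $N$ terms. Levin showed that, for a uniformly distributed digital Kronecker sequence in base $b$, a nonempty box $[0,\gamma_1)\times\cdots\times[0,\gamma_s)$ has this property exactly when every $\gamma_i$ has a finite $b$-adic expansion.

We give a short self-contained proof, without Fourier analysis. Bounded remainder forces certain shifted discrepancies to stay below $1/2$ in absolute value, whereas an infinite expansion makes them jump by at least $1$.
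\end{abstract}

\section{Introduction}

\head{1.1. Discrepancy.}
For a sequence $(\bx_n)_{n\ge0}$ in $[0,1]^s$ and a set $S\subseteq[0,1)^s$ of Lebesgue measure $\lambda(S)$, write
\[
 \Delta(S,(\bx_n)_{n=0}^{N-1})=\card\{0\le n<N \mid \bx_n\in S\}-N\lambda(S).
\]
The sequence is {\it uniformly distributed} if this quantity is $o(N)$ for every box $S$. Such a sequence is dense in $[0,1]^s$, and this is the only consequence of uniform distribution that the proof needs.

\head{1.2. Digital Kronecker sequence.}
Let $b$ be a prime power and $\ZZ_b=\{0,\dots,b-1\}$. Fix bijections $\psi_r:\ZZ_b\to\FF_b$ with $\psi_r(0)=0$ $(r\ge0)$, and arbitrary bijections $\eta_{i,j}:\FF_b\to\ZZ_b$ $(1\le i\le s,\ j\ge1)$. An integer $n=\sum_r a_r(n)b^r\ge0$ with digits $a_r(n)\in\ZZ_b$ is encoded by
\[
 n(z)=\sum_{r\ge0}\psi_r(a_r(n))z^r\in\FF_b[z].
\]
We identify the fractional part $\{L\}$ of a Laurent series $L=\sum_j u_jz^{-j}\in\FF_b((z^{-1}))$ with the string $u=(u_1,u_2,\dots)$, and put\footnote{In [Le1] the sum is written without the leading zeros of $u$. This changes nothing if all $\eta_{i,j}(0)=0$. Otherwise, take $i$ and the least $j$ with $\eta_{i,j}(0)\ne0$. With leading zeros omitted, the initial digits $0,\dots,0,\eta_{i,j}(0)$ would never occur, so the sequence could not be uniformly distributed. Thus \eqref{eta} loses no case of the Theorem.}
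\begin{equation}\label{eta}
 \eta^{(i)}(u)=\sum_{j\ge1}\eta_{i,j}(u_j)b^{-j}.
\end{equation}
Given $L_1,\dots,L_s\in\FF_b((z^{-1}))$, Niederreiter's {\it digital Kronecker sequence} [Ni] is
\[
 \bl_n=\big(\eta^{(1)}(\{n(z)L_1\}),\dots,\eta^{(s)}(\{n(z)L_s\})\big),\qquad n\ge0.
\]
Larcher and Niederreiter [LaNi] showed that it is uniformly distributed precisely when $1,L_1,\dots,L_s$ are linearly independent over $\FF_b[z]$. We shall not need this criterion.

\head{1.3. Bounded remainder set.}
\head{Definition 1.} {\it We call $S$ a {\sf bounded remainder set} for $(\bx_n)_{n\ge0}$ if}
\[
 \sup_N|\Delta(S,(\bx_n)_{n=0}^{N-1})|<\infty .
\]

For an irrational rotation of the circle, the intervals of bounded remainder were determined by Hecke, Ostrowski and Kesten (see [Ke]), and the finite unions of intervals by Oren [Or]. Rotations of a torus are treated by Liardet [Li] and by Grepstad and Lev [GrLe], and Halton sequences by Hellekalek [He].

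Throughout, $B=[0,\gamma_1)\times\cdots\times[0,\gamma_s)$ with $0<\gamma_i\le1$. Numbers with a finite $b$-adic expansion, that is, of the form $a/b^d$, are called {\it $b$-adic rationals}. Our aim is a new proof of the following result of Levin [Le1].

\head{Theorem.} {\it Suppose that the digital Kronecker sequence $(\bl_n)_{n\ge0}$ is uniformly distributed. Then $B$ is a bounded remainder set for it if and only if}
\begin{equation}\label{Cond}
 \gamma_1,\dots,\gamma_s\ \text{\it are $b$-adic rationals.}
\end{equation}

The difficulty lies in the necessity of \eqref{Cond}. Levin expands the discrepancy in Walsh characters and computes its mean square over digital shifts. He then bounds the coefficients from below and constructs dual vectors and a length $N$ for which the mean square is large. In [Le2] he applies the resulting criterion to other digital sequences.

We keep one idea from [Le1]: the points whose index is divisible by $b^m$ supply a dense set of digital shifts. The rest is replaced by two short lemmas about the discrepancy as a function of the shift. Their model is the topological treatment of rotations. Lemma 1 is in the spirit of the Gottschalk--Hedlund theorem [GoHe, Theorem 14.11]. The principle behind Lemma 2, that an uncancelled jump rules out bounded sums, is familiar from [FKS] and [Or]; see also [KeSa] and [GrLe]. None of these results is used in the proof.

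According to [Le1], Larcher [La, p.~215] conjectured the same characterization for all digital $(t,s)$-sequences. A closing remark, independent of the proof, shows that this requires some restriction on the digit bijections.

\section{Notations}

Let $F=\FF_b^{\NN}$ and $G=F^s$, with digitwise addition and the product topology. Let $U_d$ be the subgroup of $G$ in which the first $d$ digits of every coordinate vanish. Its $b^{sd}$ cosets are the {\it cylinders} of order $d$; cylinders in $F$ are defined likewise. Cylinders form a base of the topology and are uncountable. Hence the complement of a countable set is dense, and a dense set has infinitely many points in each cylinder.

We use the following standard properties of $b$-adic expansions. The map $\eta^{(i)}:F\to[0,1]$ is continuous. It sends the $b^d$ cylinders of order $d$ onto the $b^d$ intervals $[ab^{-d},(a+1)b^{-d}]$. Every number has at most two preimages, and only $b$-adic rationals can have two. We write $\eta(\bu)=(\eta^{(1)}(u^{(1)}),\dots,\eta^{(s)}(u^{(s)}))$ for $\bu\in G$.

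\head{Definition 2.} {\it The {\sf digital sequence} given by an $\FF_b$-linear map $\Phi=(\Phi_1,\dots,\Phi_s):\FF_b[z]\to G$ is $\bx_n=\eta(\by_n)$, where $\by_n=\Phi(n(z))$.}
\medskip

This is the usual definition, the strings $\Phi_i(z^r)$ being the columns of the $i$-th generating matrix. Under the bijection $n\mapsto n(z)$, the integers below $b^m$ correspond to the polynomials of degree less than $m$, and the multiples of $b^m$ to the multiples of $z^m$. Moreover,
\begin{equation}\label{add}
 \by_{M+n}=\by_M+\by_n\qquad\text{if } b^m\mid M \text{ and } 0\le n<b^m .
\end{equation}
Our hypothesis on the sequence will be that
\begin{equation}\label{dense}
 \{\by_M \mid M=0,\,b^m,\,2b^m,\dots\}\ \text{ is dense in $G$ for every } m\ge0 .
\end{equation}

For $\bu\in G$ and $N\ge0$, define the shifted discrepancy
\[
 \Delta_N(\bu)=\card\{0\le n<N\mid \eta(\bu+\by_n)\in B\}-N\lambda(B).
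\]
Thus $\Delta_N(\bs)=\Delta(B,(\bx_n)_{n=0}^{N-1})$, and \eqref{add} gives
\begin{equation}\label{coc}
 \Delta_{M+N}(\bu)=\Delta_M(\bu)+\Delta_N(\bu+\by_M)\qquad\text{if } b^m\mid M\text{ and } N\le b^m .
\end{equation}
Finally, let $R=R_1\times\cdots\times R_s$, where
\[
 R_i=\{u\in F\mid \eta^{(i)}(u+y^{(i)}_n)\ne\gamma_i\ \text{ for all } n\ge0\}.
\]
Each $R_i$ has countable complement, so it is dense in $F$. Since $\eta$ is continuous, {\it each $\Delta_N$ is constant on some cylinder around any given point of $R$}.

\section{Proof}

\head{Lemma 1.} {\it Let $B$ be a bounded remainder set for a digital sequence satisfying \eqref{dense}. Then there is a cylinder $W\subseteq G$ such that, for infinitely many $M$,}
\[
 |\Delta_M(\bu)|<1/2\qquad\text{\it for all } \bu\in W\cap R .
\]

\head{Proof.} Let $|\Delta_N(\bs)|\le C$ for all $N$. Given $\bu\in R$ and $N$, take $b^m\ge N$. By \eqref{dense}, there is a multiple $K$ of $b^m$ with $\by_K$ so close to $\bu$ that $\Delta_N(\by_K)=\Delta_N(\bu)$. Then \eqref{coc} gives
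\[
 |\Delta_N(\bu)|=|\Delta_{K+N}(\bs)-\Delta_K(\bs)|\le 2C .
\]
Therefore
\[
 \Omega=\sup\{\Delta_q(\bu)-\Delta_p(\bu)\mid \bu\in R,\ p,q\ge0\}
\]
is finite. Choose $\bu_0\in R$ and $p,q$ with
\[
 \omega:=\Delta_q(\bu_0)-\Delta_p(\bu_0)>\Omega-1/2,
\]
and a cylinder $W=\bu_0+U_d$ on which $\Delta_p$ and $\Delta_q$ are constant.

Now take $b^m\ge\max(p,q)$. By \eqref{dense}, infinitely many multiples $M$ of $b^m$ satisfy $\by_M\in U_d$. For such an $M$ and $\bu\in W\cap R$, both $\bu$ and $\bu+\by_M$ lie in $W$. Hence, by \eqref{coc},
\begin{align*}
 \Omega&\ge\Delta_{M+q}(\bu)-\Delta_p(\bu)=\omega+\Delta_M(\bu),\\
 \Omega&\ge\Delta_q(\bu)-\Delta_{M+p}(\bu)=\omega-\Delta_M(\bu).
\end{align*}
So $|\Delta_M(\bu)|\le\Omega-\omega<1/2$. \qed

\head{Lemma 2.} {\it Let a digital sequence satisfy \eqref{dense}, and suppose that \eqref{Cond} fails. Then, for every cylinder $W\subseteq G$ and all sufficiently large $M$, there are $\bu,\bu'\in W\cap R$ with}
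\[
 \Delta_M(\bu)-\Delta_M(\bu')\ge1 .
\]

\head{Proof.} We may assume that $\gamma_1$ is not a $b$-adic rational. We shall shift one point of the sequence onto the face $x^{(1)}=\gamma_1$ of $B$, and then move it slightly to either side.

Write $W=W_1\times\cdots\times W_s$. Since the $\by_n$ are dense, the translates $W+\by_n$ cover $G$. So there are $k\ge0$ and $(w_1,\dots,w_s)\in W$ with
\[
 \eta\big((w_1,\dots,w_s)+\by_k\big)=(\gamma_1,0,\dots,0).
\]
For $i\ge2$, choose $v_i\in W_i\cap R_i$ so close to $w_i$ that $\eta^{(i)}(v_i+y_k^{(i)})<\gamma_i$. Let $M>k$, and let $I$ be the set of $n<M$ such that $\eta^{(i)}(v_i+y_n^{(i)})<\gamma_i$ for all $i\ge2$. Then $k\in I$, and for $t\in F$ we have
\begin{equation}\label{slice}
 \Delta_M(t,v_2,\dots,v_s)=\card\{n\in I\mid f_n(t)<\gamma_1\}-M\lambda(B),
\end{equation}
where $f_n(t)=\eta^{(1)}(t+y_n^{(1)})$.

We have $f_k(w_1)=\gamma_1$, and $\gamma_1$ has only one preimage under $\eta^{(1)}$. So every $n\in I$ satisfies either $f_n=f_k$ or $f_n(w_1)\ne\gamma_1$. Choose a cylinder $V\subseteq W_1$ around $w_1$ on which $f_n-\gamma_1$ has constant sign for each $n\in I$ of the second kind.

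The interval $f_k(V)$ has $b$-adic rational endpoints, so $\gamma_1$ lies in its interior. As $f_k$ is continuous and $R_1$ is dense, there are $t,t'\in V\cap R_1$ with
\[
 f_k(t)<\gamma_1<f_k(t').
\]
In \eqref{slice}, the indices of the first kind, among them $k$, are counted at $t$ but not at $t'$. Those of the second kind contribute equally at $t$ and $t'$. Hence $\bu=(t,v_2,\dots,v_s)$ and $\bu'=(t',v_2,\dots,v_s)$ are as required. \qed

\head{Proposition.} {\it Let a digital sequence satisfy \eqref{dense}. If $B$ is a bounded remainder set for it, then \eqref{Cond} holds. The converse is true when $\Phi_1,\dots,\Phi_s$ are injective.}

\head{Proof.} The conclusions of Lemmas 1 and 2 are incompatible. This proves the first assertion.

Conversely, suppose that $b^d\gamma_i\in\ZZ$ for all $i$. Let $E$ be the union of the $b^{sd}\lambda(B)$ cylinders of order $d$ that $\eta$ maps into the closure of $B$. The conditions $\bx_n\in B$ and $\by_n\in E$ are equivalent unless $x_n^{(i)}=\gamma_i$ for some $i$. By injectivity, there are at most $2s$ such exceptional $n$.

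By \eqref{dense}, there is an $m$ such that $\by_0,\dots,\by_{b^m-1}$ visit all cosets of $U_d$. Then $\Phi$ induces a surjective homomorphism from the polynomials of degree less than $m$ to $G/U_d$, so these points visit all cosets equally often. By \eqref{add}, so does every block $\by_M,\dots,\by_{M+b^m-1}$ with $b^m\mid M$. Each block therefore has exactly $b^m\lambda(B)$ terms in $E$, and $|\Delta_N(\bs)|\le b^m+2s$ for all $N$. \qed

\head{Completion of the proof of the Theorem.}
The sequence $(\bl_n)$ is the digital sequence given by $\Phi_i(P)=\{PL_i\}$. We check the hypotheses of the Proposition.

Let $W$ be a cylinder. By uniform distribution, some $\bl_n=\eta(\by_n)$ lies in the interior of the cube $\eta(W)$, and this forces $\by_n\in W$. Thus $\Phi(\FF_b[z])$ is dense in $G$. Deleting the first $m$ digits of each coordinate is a continuous map of $G$ onto itself, and it takes $\Phi(P)$ to $\Phi(z^mP)$. So $\Phi(z^m\FF_b[z])$ is dense as well, which is \eqref{dense}.

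If $\{QL_i\}=0$ for a polynomial $Q\ne0$, then $\Phi_i(P)$ depends only on $P$ modulo $Q$. It then takes finitely many values, contrary to density. Hence each $\Phi_i$ is injective, and the Theorem follows. \qed

\head{Remark.} In the Proposition, \eqref{dense} cannot be replaced by the $(t,s)$-sequence property. Take $b=5$ and $s=2$, and identify $\ZZ_5$ with $\FF_5$. For all $r$ and $j$, let $\psi_r$, $\eta_{1,j}$, $\eta_{2,j}$ be the transpositions $(1\,3)$, $(0\,2)$, $(1\,4)$, respectively. For $P=\sum c_rz^r=\sum e_r(z-1)^r$, put
\[
 \Phi_1(P)=(c_1-c_0,\,c_2-c_1,\dots),\qquad \Phi_2(P)=(c_0,e_0,e_1,\dots).
\]
None of the resulting expansions ends in a string of $4$'s. Let $d_1+d_2=m-1$. As $n$ runs over a block $[5^mA,5^m(A+1))$, the polynomial $n(z)$ runs once through the residues modulo $z^{d_1+1}(z-1)^{d_2}$. So the vector formed by the first $d_1$ digits of $y_n^{(1)}$ and the first $d_2+1$ digits of $y_n^{(2)}$ takes each value once. Every elementary interval of area $5^{1-m}$ thus contains five points of the block, that is, $(\bx_n)$ is a digital $(1,2)$-sequence.

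Let $B=[0,1/2)\times[0,2/5)$, and note that $1/2=0.222\ldots$ in base $5$. Then $\bx_n\in B$ exactly when $n\equiv0$ or $4\pmod5$ and $y_n^{(1)}$ has a first nonzero entry equal to $1$ or $2$. Let $n$ be a positive multiple of $5$. According as its lowest nonzero digit is $1,2,3$ or $4$, the first nonzero entries of $y^{(1)}_n$ and $y^{(1)}_{n-1}$ are
\[
 (3,1),\quad(2,4),\quad(1,3)\quad\text{or}\quad(4,2).
\]
So exactly one of $\bx_{n-1},\bx_n$ lies in $B$. As $\lambda(B)=1/5$, the box has bounded remainder, although \eqref{Cond} fails.

Larcher's conjecture, as quoted in [Le1], is therefore false if the digit bijections may be chosen independently, as [Le1, Definition 4] allows. The example does not decide it for narrower definitions, such as a prime base with identity bijections.

\begin{thebibliography}{GoHe}

\bibitem[FKS]{FKS} H. Furstenberg, H. Keynes and L. Shapiro, Prime flows in topological dynamics, Israel J. Math. 14 (1973), 26--38.

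\bibitem[GoHe]{GoHe} W. H. Gottschalk and G. A. Hedlund, {\it Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. 36, Providence, 1955.

\bibitem[GrLe]{GrLe} S. Grepstad and N. Lev, Sets of bounded discrepancy for multi-dimensional irrational rotation, Geom. Funct. Anal. 25 (2015), 87--133.

\bibitem[He]{He} P. Hellekalek, Regularities in the distribution of special sequences, J. Number Theory 18 (1984), 41--55.

\bibitem[KeSa]{KeSa} M. Kelly and L. Sadun, Pattern equivariant cohomology and theorems of Kesten and Oren, arXiv:1404.0455.

\bibitem[Ke]{Ke} H. Kesten, On a conjecture of Erd\H{o}s and Sz\"usz related to uniform distribution mod 1, Acta Arith. 12 (1966), 193--212.

\bibitem[La]{La} G. Larcher, Digital point sets: analysis and application, in {\it Random and Quasi-Random Point Sets}, Lecture Notes in Statist. 138, Springer, 1998, 167--222.

\bibitem[LaNi]{LaNi} G. Larcher and H. Niederreiter, Kronecker-type sequences and nonarchimedean diophantine approximations, Acta Arith. 63 (1993), 379--396.

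\bibitem[Le1]{Le1} M. B. Levin, On a bounded remainder set for a digital Kronecker sequence, J. Th\'eor. Nombres Bordeaux 34 (2022), 163--187. Cited here from the January 2019 version, arXiv:1901.00042.

\bibitem[Le2]{Le2} M. B. Levin, On a bounded remainder set for $(t,s)$ sequences I, Chebyshevskii Sb. 20 (2019), no.~1, 224--247.

\bibitem[Li]{Li} P. Liardet, Regularities of distribution, Compositio Math. 61 (1987), 267--293.

\bibitem[Ni]{Ni} H. Niederreiter, {\it Random Number Generation and Quasi-Monte Carlo Methods}, SIAM, Philadelphia, 1992.

\end{thebibliography}

\end{document}
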